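\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\g}{\mathsf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Singular interactions in leader-follower systems]{The range of singular interactions in mean-field limits for controlled leader-follower systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

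\begin{abstract}
We determine which power-law potentials are compatible with the mean-field stability estimate for the controlled leader-follower system of Albi, Choi, Piu and Song. As in their work, all well-prepared initial configurations are allowed. Our estimate is joint in the numbers of leaders and followers. The followers may interact through any repulsive Riesz potential, or any attractive power law with locally bounded potential, and the remaining forces and the communication weight may be discontinuous. Counterexamples show that these ranges are sharp. In particular, an unbounded force between the two populations, or between leaders with different targets, produces stationary particle systems whose limit does not solve the fluid equations. If the populations stay apart in phase space and the initial error is uniformly small, cross forces and weights of size $|x|^{-a}$ are admissible for $a<1$, and this threshold is also sharp.
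\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In many models of crowds and swarms, informed agents guide a larger group toward prescribed destinations. When both populations are large, one wants to replace them by fluids. The forces in such models are often not smooth: they are cut off at a finite range, or they blow up at short distance. It is therefore natural to ask how much singularity the passage to a fluid can tolerate.

We study this question in $\R^d$ for the system of Albi, Choi, Piu and Song \cite{ACPS}. It consists of $N$ leaders $(x_i,v_i)$ with targets $\xi_i$ and $M$ followers $(y_j,w_j)$:
\begin{equation}\label{eq:mimi}
\begin{aligned}
\dot x_i&=v_i,&\dot v_i&=-(1-\alpha)(x_i-\xi_i)-\alpha\Big(x_i-\frac1M\sum_j y_j\Big)-v_i-\frac1N\sum_{k\ne i}\nabla W_L(x_i-x_k),\\
\dot y_j&=w_j,&\dot w_j&=-\frac1M\sum_{k\ne j}\nabla W_F(y_j-y_k)-\frac1N\sum_i\nabla W_C(y_j-x_i)+\frac1N\sum_i\phi(y_j-x_i)(v_i-w_j).
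\end{aligned}
\end{equation}
The terms containing $\alpha\in[0,1]$ form a feedback control. The potentials $W_L,W_F,W_C$ and the communication weight $\phi$ are even.

In \cite{ACPS}, the limit $M\to\infty$ yields a particle-fluid system, and a further limit $N\to\infty$ yields a two-fluid system. Both limits come with stability estimates valid for all initial configurations. The forces and $\phi$ are assumed bounded and Lipschitz. The second limit also requires decay of $\phi$, and a leader velocity that is Lipschitz in position and target.

Our aim is to find the exact range of such estimates. Consider the power laws
\[
W_{\sigma,b}(z)=\sigma\frac{|z|^b}{b}\quad(b\ne0,\ b\le2),\qquad W_{\sigma,0}(z)=\sigma\log|z|,
\]
which are attractive for $\sigma=1$ and repulsive for $\sigma=-1$. We take $b>-d$ for $W_F$, so that the potential is locally integrable, and $b>1-d$ for $W_L,W_C$, so that the force is. For $d\ge2$ we obtain the following classification.
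\begin{center}
\begin{tabular}{lcc}
interaction & stability & counterexample\\ \hline
$W_F$, repulsive & all $b>-d$ & none\\
$W_F$, attractive & $b>0$ & $b\le0$\\
$W_L$, either sign, $\alpha<1$, arbitrary targets & $b\ge1$ & $b<1$\\
$W_C$, either sign & $b\ge1$ & $b<1$
\end{tabular}
\end{center}
The admissible choices can be combined freely. Each counterexample has one singular interaction, the others being smooth. In particular, the theorems of \cite{ACPS} cannot be extended to Coulomb forces in all three interactions.

Section~\ref{sec:main} contains the precise statements and their relation to earlier work. Locally bounded forces are treated in Section~\ref{sec:bdd} and singular self-interactions in Section~\ref{sec:sing}. The counterexamples are built in Section~\ref{sec:counter}. Section~\ref{sec:trans} concerns populations that cross at different velocities, for which the threshold for $W_C$ moves from $b=1$ to $b=0$.

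\section{Mean-field limits of the leader-follower system}\label{sec:main}

We first write all levels of description in one form. Let $f=(f_L,f_F)$ be a pair of probability measures in the variables $(x,v,\xi)$ and $(y,w)$, with spatial marginals $\rho_L,\rho_F$. Set
\begin{align*}
G_L[f](x,v,\xi)&=-x-v+(1-\alpha)\xi+\alpha\int y\,d\rho_F-\nabla W_L*\rho_L(x),\\
G_F[f](y,w)&=-\nabla W_F*\rho_F(y)-\nabla W_C*\rho_L(y)+\int\phi(y-x)(v-w)\,df_L .
\end{align*}
The forces are odd Borel functions, defined everywhere and equal to $0$ at the origin. A \emph{solution} on $[0,T]$ is a pair of random absolutely continuous paths $Z_L=(x,v,\xi)$ and $Z_F=(y,w)$, whose laws $f(t)$ at time $t$ satisfy
\begin{equation}\label{eq:lag}
\dot x=v,\quad\dot v=G_L[f](x,v,\xi),\quad\dot\xi=0,\qquad\dot y=w,\quad\dot w=G_F[f](y,w).
\end{equation}
Choosing an index uniformly at random in \eqref{eq:mimi} gives a solution. So do the characteristics of the \emph{macro-macro system} of \cite{ACPS}, in which $f_L=\varrho_L\,\delta_{u_L}(dv)\,dx\,g(d\xi)$, $f_F=\rho_F\,\delta_{u_F}(dw)\,dy$, and
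\begin{equation}\label{eq:mama}
\begin{aligned}
\partial_t\varrho_L+\nabla_x\cdot(\varrho_Lu_L)&=0,&\partial_tu_L+u_L\cdot\nabla_xu_L&=G_L[f](x,u_L,\xi),\\
\partial_t\rho_F+\nabla\cdot(\rho_Fu_F)&=0,&\partial_tu_F+u_F\cdot\nabla u_F&=G_F[f](y,u_F).
\end{aligned}
\end{equation}
The same is true of the \emph{micro-macro system}, which couples $N$ leaders to the second line of \eqref{eq:mama}.

We compare a solution $f$ with a reference solution $\bar f$ through
\[
\D_p(t)=d_p(f_L(t),\bar f_L(t))+d_p(f_F(t),\bar f_F(t)),
\]
where $d_p$ is the Wasserstein distance of order $p$. Whenever $\D_p$ is used, both solutions are assumed to have bounded moments of order $p$ on $[0,T]$. We write $\|\cdot\|_p$ for the $L^p$ norm.

For a kernel $K$ and a probability measure $\rho$, let $\osc_K(z,r)$ be the diameter of the image under $K$ of the open ball $B(z,r)$, and put
\[
[K]_\rho=\sup_{x\in\R^d,\ r>0}\ \frac1r\int\osc_K(x-z,r)\,\rho(dz).
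\]
Let $\calK$ be the class of kernels $K=K_0+K_1$, where $K_0$ is Lipschitz, $K_1$ is bounded, and $\int\osc_{K_1}(z,r)\,dz\le Cr$ for $r\le1$. Directly from the definitions,
\[
[K]_\rho\le2\operatorname{Lip}(K)\quad\text{for every }\rho,\qquad [K]_\rho\le C_K(1+\|\rho\|_\infty)\quad\text{for }K\in\calK .
\]
The class $\calK$ contains $\nabla W_{\sigma,b}$ for $1\le b\le2$, Lipschitz kernels cut off sharply outside a ball, and all functions of bounded variation if $d=1$. It therefore contains every kernel used in the simulations of \cite{ACPS}.

Our assumption on the reference solution is the following, where $p'$ is the conjugate exponent.
\begin{itemize}
\item[{\bf(B$_p$)}] The forces grow at most linearly. There is $\Lambda$ such that, on $[0,T]$, the quantities
\[
[\nabla W_L]_{\bar\rho_L},\quad[\nabla W_F]_{\bar\rho_F},\quad[\nabla W_C]_{\bar\rho_L},\quad[\nabla W_C]_{\bar\rho_F},\quad[\phi]_{\bar\rho_L},\quad[\phi]_{\bar\rho_F},\quad\sup|\phi|,\quad\|\bar w\|_\infty
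\]
are at most $\Lambda$. Moreover, either $\|\bar v\|_\infty\le\Lambda$, or $\operatorname{Lip}(\phi)+\|\bar v\|_{p'}\le\Lambda$.
\end{itemize}

\begin{theorem}[Locally bounded forces]\label{thm:bdd}
Let $1\le p\le\infty$ and let $\bar f$ be a solution satisfying {\bf(B$_p$)}. Then every solution $f$ satisfies
\[
\D_p(t)\le e^{Ct}\D_p(0),\qquad0\le t\le T,
\]
with $C$ depending only on $\Lambda$.
\end{theorem}

\begin{remark}
With $\bar f$ a solution of \eqref{eq:mama}, this gives both the micro-macro to macro-macro limit and the joint limit $N,M\to\infty$, with no relation between $N$ and $M$. With $\bar f$ a micro-macro solution and $\nabla W_L,\nabla W_C,\phi$ Lipschitz, it gives the limit $M\to\infty$. Neither decay of $\phi$ nor regularity of the velocity fields is needed. For Lipschitz kernels the estimate thus persists after shocks, with $\bar f$ continued by \eqref{eq:lag}.

If $\bar u_F$ is Lipschitz, then $d_2^2(f_F,\bar f_F)$ is comparable to $d_2^2(\rho_F,\bar\rho_F)+\int|w-\bar u_F(y)|^2df_F$. This is the follower functional of \cite{ACPS} with $d_2$ in place of $d_1$. The two notions of convergence agree when second moments are uniformly integrable.
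\end{remark}

We now let the followers interact singularly. Write $\g_s=W_{-1,-s}$ for the repulsive Riesz potential.
\begin{itemize}
\item[{\bf(S)}] $W_F=W_F^{\rm r}+V$ and $V=\kappa\g_s+U$, where $\kappa\ge0$ and $\max\{d-2,0\}\le s<d$. The function $U\in C^3(\R^d\setminus\{0\})$ is even and supported in the unit ball, and $U=0$ if $d=1$. For some $\theta<d-2$,
\begin{equation}\label{eq:U}
|\nabla^jU(z)|\le C|z|^{-\theta-j}\quad(0\le j\le3),\qquad U\ge-C,\qquad|z||\nabla U(z)|\le C(1+U^+(z)).
\end{equation}
\end{itemize}
If $\theta<0$, the last two conditions follow from the first, so $U$ may have either sign. No condition is placed on the Fourier transform of $U$.

We call the followers of a solution \emph{regular} if they solve the second line of \eqref{eq:mama} with $\rho_F$ bounded, $u_F\in C^1([0,T]\times\R^d)$ and $\nabla u_F$ bounded. If $\kappa>0$, we also require $\rho_F\in C^1_c([0,T]\times\R^d)$, and then $\nabla\g_s*\rho_F$ means $\g_s*\nabla\rho_F$. Define
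\[
\calF(t)=\frac12\iint_{x\ne z}V(x-z)\,d\nu(x)\,d\nu(z),\qquad\nu=\rho_F(t)-\bar\rho_F(t).
\]
Let $\varepsilon_M=M^{s/d-1}$ if $s>0$, $\varepsilon_M=M^{-1}\log M$ if $s=0$, and $\varepsilon_\infty=0$.

\begin{theorem}[Singular self-interactions]\label{thm:sing}
Assume {\bf(S)}. Let $\bar f$ be a solution with regular followers which satisfies {\bf(B$_2$)} with $W_F^{\rm r}$ in place of $W_F$. There are $C$ and $M_0$ with the following property. Let $f$ be a solution with either $M\ge M_0$ followers that do not collide on $[0,T]$, or regular followers, in which case $M=\infty$. Then
\begin{equation}\label{eq:main}
\D_2^2(t)+|\calF(t)|\le C\big(\D_2^2(0)+|\calF(0)|+\kappa\varepsilon_M\big),\qquad0\le t\le T.
\end{equation}
The constant $C$ depends only on the kernels, $T$, $\Lambda$, $\|\bar\rho_F\|_\infty$ and $\|\nabla\bar u_F\|_\infty$. If $\kappa=0$ and $\theta<0$, then $|\calF|\le C\D_2^2$, so that $\D_2(t)\le C\D_2(0)$.

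If all leaders of both solutions have the same target, $W_L$ may also have the form {\bf(S)}. One then makes the corresponding assumptions on the leaders and adds their energy and error terms to \eqref{eq:main}.
\end{theorem}

\begin{remark}
For $d\ge2$ this proves the second column of the table. Let $\chi$ be a smooth radial cutoff, supported in the unit ball and equal to $1$ near $0$. For $W_F=W_{\sigma,b}$, choose
\begin{itemize}
\item $V=0$ if $1\le b\le2$;
\item $V=U=\chi W_F$ if $0<b<1$, or if $\sigma=-1$ and $2-d<b\le0$;
\item $V=\g_{-b}$ if $\sigma=-1$ and $-d<b\le2-d$.
\end{itemize}
In the second case take $\theta=-b$, or $\theta=1/2$ if $b=0$. In all cases $\nabla W_F^{\rm r}\in\calK$.

No separation of the particles is assumed. For example, independent samples of $\bar f(0)$ make the right-hand side of \eqref{eq:main} tend to zero in mean. Indeed, $\calF(0)$ has expectation $O(1/M)$, and the proof gives $\calF\ge-C(\D_2^2+\kappa\varepsilon_M)$. We do not study the existence of regular solutions, which is a hypothesis here as in the main theorems of \cite{ACPS}.
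\end{remark}

The next result gives the third column of the table.

\begin{theorem}[Sharpness]\label{thm:counter}
Let $\sigma=\pm1$.
\begin{enumerate}
\item[(i)] Let $W_C=W_{\sigma,b}$ with $1-d<b<1$, $W_L=-|z|^2/2$ and $W_F=0$. Let $\phi$ be bounded and all targets be $0$. There is a smooth solution of \eqref{eq:mama} on some $[0,T]$ with compactly supported densities, and there are stationary solutions of \eqref{eq:mimi} with $N=n^d$ and $M=2m^d$, such that
\[
\D_\infty(0)\to0\quad\text{as }n,m\to\infty,\qquad\text{but}\qquad\D_1(t)\ge ct\quad\text{on }[0,T],
\]
with $c>0$ independent of $n$ and $m$.
\item[(ii)] Let $W_L=W_{\sigma,b}$ with $1-d<b<1$, let $\alpha<1$, and let $W_F=W_C=\phi=0$. There are stationary solutions of \eqref{eq:mimi} that converge in $d_2$ to a state at rest, with smooth compactly supported densities in $(x,\xi)$ and $y$, which is not a stationary solution of \eqref{eq:mama}.
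\item[(iii)] Let $d\ge2$ and $W_F=V=W_{1,b}$ with $-d<b\le0$. There are smooth $W_L,W_C,\phi$ with Lipschitz forces, a smooth stationary solution of \eqref{eq:mama}, and solutions of \eqref{eq:mimi} on intervals $[0,t_M)$ with $t_M\to0$, such that
\[
\D_2(0)+|\calF(0)|\to0,\qquad\text{but}\qquad\sup_{t<t_M}\D_2(t)=\infty .
\]
\end{enumerate}
\end{theorem}

In (i) and (ii) even weak convergence to a solution fails. In (iii) we show only that the estimate fails, through blow-up of the kinetic energy.

Example (i) relies on followers that have the same velocity as nearby leaders. Excluding this gives a second sharp threshold, which also covers singular communication weights.

\begin{theorem}[Transversal flows]\label{thm:trans}
Let $d\ge2$, $0<a<1$ and $\nabla W_L,\nabla W_F\in\calK$. Suppose that $K=\nabla W_C$ and $K=\phi$ are $C^1$ away from $0$, with $|z|^a|K(z)|+|z|^{a+1}|\nabla K(z)|$ bounded on bounded sets. Let $\bar f$ be a solution whose supports and spatial densities are bounded uniformly on $[0,T]$, and suppose that
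\begin{equation}\label{eq:trans}
|x-y|+|v-w|\ge c_0>0\qquad\text{on }\operatorname{supp}\bar f_L(t)\times\operatorname{supp}\bar f_F(t),\quad0\le t\le T.
\end{equation}
Then there are $\varepsilon,C>0$ such that every solution of \eqref{eq:mimi} with $\D_\infty(0)\le\varepsilon$ satisfies $\D_\infty(t)\le C\D_\infty(0)$ on $[0,T]$.

For each $1\le a<d$ this statement is false, both for $W_C=W_{-1,1-a}$ and for $\phi=|z|^{-a}$.
\end{theorem}

We now relate these results to earlier work. For Lipschitz kernels, Theorem~\ref{thm:bdd} is an instance of Dobrushin's coupling argument \cite{Dob,CCR}; see \cite{CCT} for a recent Lagrangian treatment of alignment models. Averaging a discontinuity against a bounded density is an idea of Hauray \cite{Hau14} and of Carrillo, Choi, Hauray and Salem \cite{CCHS}. Lemma~\ref{lem:osc} is an $L^p$ form of it, which we need in order to combine it with energy estimates.

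The modulated energy for a single monokinetic population with repulsive Riesz interaction is due to Duerinckx and Serfaty \cite[Appendix]{Ser}, and alignment was included by Carrillo and Choi \cite{CC}. The Riesz-type kernels of \cite{NRS} are subject to conditions on the Fourier transform. For the part $\kappa\g_s$ of our potential we use the commutator estimate of Rosenzweig and Serfaty \cite{RS}. Attractive singular forces are allowed by Hauray and Jabin \cite{HJ} and, for first-order systems, by Nguyen and Serfaty \cite{NS}. These works require quantitative control of the initial configuration at small scales. The latter also uses collisions to prove optimality, as we do in Theorem~\ref{thm:counter}(iii). To our knowledge, the treatment of $U$ for arbitrary data is new even for one population.

For random kinetic data, propagation of chaos is known for square-integrable forces \cite{BDJ} and for the planar Coulomb force \cite{DJ}. With a vanishing noise, it is known for forces $|z|^{-a}$ with $a<(d+1)/2$ \cite{NN}. These results need a phase-space density and do not apply to monokinetic data. We do not decide whether unbounded $\nabla W_L$ and $\nabla W_C$ are harmless for \emph{almost all} data. For the three-dimensional Coulomb force, this question contains a damped and confined version of the derivation of the Vlasov--Poisson equation, which is open \cite{NN}. We also leave open the case of unbounded $\phi$ without \eqref{eq:trans}.

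Our proofs use three ideas. First, we do not ask the energy of $U$ to be positive. We write it, and its commutator, as a double difference along a coupling. Up to an error of the size of the squared coupling distance, only close pairs of particles contribute, and their contribution has the right sign. The splitting into near and far pairs follows Hauray \cite{Hau09}, and the comparison of energy and transport distance is in the spirit of Loeper \cite{Loe}. Second, an unbounded force of strength $1/N$ can cancel a macroscopic force at a distance much smaller than the particle spacing. The same mechanism pairs zeros and critical points of random polynomials \cite{Han}. Third, for transversal flows we integrate the singularity in time along each crossing, as in \cite{HJ}.

\section{The limit for locally bounded forces}\label{sec:bdd}

\subsection{Estimates for the interaction terms}

The function $\osc_K$ is lower semicontinuous, nondecreasing in $r$, and even in $z$ when $K$ is even or odd. We set $\osc_K(z,0)=0$.

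\begin{lemma}\label{lem:osc}
Let $(X,\bar X)$ and $(Y,\bar Y)$ be pairs of random points defined on two probability spaces, and let $\E_Y$ denote expectation over the second. Let $K$ be even or odd, with $[K]_\rho\le\Lambda$ when $\rho$ is the law of $\bar X$ or of $\bar Y$. Then, for $1\le p\le\infty$,
\[
\big\|\E_Y|K(X-Y)-K(\bar X-\bar Y)|\big\|_p\le6\Lambda\big(\|X-\bar X\|_p+\|Y-\bar Y\|_p\big).
\]
\end{lemma}

\begin{proof}
Put $\delta_X=|X-\bar X|$, $\delta_Y=|Y-\bar Y|$ and $D=\|\delta_X\|_p+\|\delta_Y\|_p$. We may assume $0<D<\infty$. If $p=\infty$, bound the difference by $\osc_K(\bar X-\bar Y,3D)$ and integrate in $\bar Y$.

If $p<\infty$, let $\psi\ge0$ be a function on the first space with $\|\psi\|_p=D$, and let $m=\max\{\psi,\delta_X,\delta_Y\}$. Then
\[
\psi^{p-1}|K(X-Y)-K(\bar X-\bar Y)|\le m^{p-1}\osc_K(\bar X-\bar Y,3m)\le\sum_{\mu\in\{\psi,\delta_X,\delta_Y\}}\mu^{p-1}\osc_K(\bar X-\bar Y,3\mu).
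\]
Each $\mu$ depends on only one of the two spaces. Integrating first over the other one bounds the expectation of the corresponding term by $3\Lambda\|\mu\|_p^p$. The total is at most $6\Lambda D^p$, and duality gives the claim.
\end{proof}

\begin{lemma}\label{lem:G}
Let $\bar f$ satisfy {\bf(B$_p$)} at a given time, and let $\bar Z_L,\bar Z_F$ have laws $\bar f_L,\bar f_F$. For any pair of measures $f$, and any random variables $Z_L,Z_F$ coupled with $\bar Z_L,\bar Z_F$,
\[
\|G_\bullet[f](Z_\bullet)-G_\bullet[\bar f](\bar Z_\bullet)\|_p\le C\big(\|Z_\bullet-\bar Z_\bullet\|_p+d_p(f_L,\bar f_L)+d_p(f_F,\bar f_F)\big),\qquad\bullet\in\{L,F\}.
\]
The law of $Z_\bullet$ need not be $f_\bullet$.
\end{lemma}

\begin{proof}
Represent the measures inside $G_\bullet[f]$ and $G_\bullet[\bar f]$ by optimal couplings on a separate probability space. The linear terms are immediate, and Lemma~\ref{lem:osc} handles the three convolutions. The alignment terms differ by the expectation, over the coupled leaders, of
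\begin{equation}\label{eq:align}
\phi(y-x)\big((v-\bar v)-(w-\bar w)\big)+\big(\phi(y-x)-\phi(\bar y-\bar x)\big)(\bar v-\bar w).
\end{equation}
The first term is controlled by $\sup|\phi|$. If $\bar v$ is bounded, Lemma~\ref{lem:osc} applies to the second. Otherwise $\phi$ is Lipschitz, and H\"older's inequality bounds the expectation of the second term by
\[
\operatorname{Lip}(\phi)\big(|y-\bar y|+\|x-\bar x\|_p\big)\big(\|\bar v\|_{p'}+\|\bar w\|_\infty\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:bdd}: Stability in Wasserstein distance}

By the gluing lemma, we can realize $Z_L,\bar Z_L$ on one probability space and $Z_F,\bar Z_F$ on another, so that both couplings are optimal at time $0$. Set
\begin{equation}\label{eq:D}
D(t)=\|Z_L(t)-\bar Z_L(t)\|_p+\|Z_F(t)-\bar Z_F(t)\|_p .
\end{equation}
Then $\D_p(t)\le D(t)$, with equality at $t=0$. Equation \eqref{eq:lag} and Lemma~\ref{lem:G} give $D(t)\le D(0)+C\int_0^tD$. Gr\"onwall's lemma yields the estimate.\qed

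\section{The limit for singular self-interactions}\label{sec:sing}

We couple the solutions as above and use \eqref{eq:D} with $p=2$. Abbreviate $\rho=\rho_F$, $\bar\rho=\bar\rho_F$ and $u=\bar u_F$, so that $\bar w=u(t,\bar y)$. Put
\[
e=w-u(t,y),\qquad\delta=|y-\bar y|,\qquad k_V(x,z)=(u(x)-u(z))\cdot\nabla V(x-z).
\]
All two-point kernels are set to zero on the diagonal. We write $G_F^{\rm r}$ for $G_F$ with $W_F$ replaced by $W_F^{\rm r}$. The energies of $U$ and $\g_s$ are denoted by $\calF_U$ and $\calF_s$, so that $\calF=\calF_U+\kappa\calF_s$.

\subsection{Evolution of the modulated energy}

The following computation is that of \cite[Appendix]{Ser}, with the additional forces kept as a remainder.

\begin{lemma}\label{lem:id}
With $R=G_F^{\rm r}[f](y,w)-G_F^{\rm r}[\bar f](y,u(y))$, we have
\[
\ddt\Big(\frac12\E|e|^2+\calF\Big)=\frac12\iint k_V\,d\nu\,d\nu-\E\big[e\cdot(e\cdot\nabla)u(y)\big]+\E[e\cdot R].
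\]
\end{lemma}

\begin{proof}
The potential $\Psi=V*\bar\rho$ is $C^1$ in $(t,x)$, and the continuity equation gives
\[
(\partial_t+u\cdot\nabla)\Psi(x)=\int k_V(x,z)\,d\bar\rho(z).
\]
For $U$ this is immediate, since $\nabla U\in L^1$ and $\bar\rho$ is bounded. For $\g_s$, integrate by parts outside $B(x,r)$, using $\bar\rho\in C_c^1$; the boundary term is $O(r^{d-s})$. It follows that
\[
\ddt\E\Psi(\bar y)=\iint k_V\,d\bar\rho\,d\bar\rho,\qquad\ddt\E\Psi(y)=\iint k_V\,d\rho\,d\bar\rho+\E[e\cdot\nabla\Psi(y)].
\]
Since $\nabla V$ is odd, both for particles and for regular followers we have
\[
\ddt\,\frac12\iint V(x-z)\,d\rho\,d\rho=\E[w\cdot\nabla V*\rho(y)]=\frac12\iint k_V\,d\rho\,d\rho+\E[e\cdot\nabla V*\rho(y)].
\]
Combining these three identities,
\[
\ddt\calF=\frac12\iint k_V\,d\nu\,d\nu+\E\big[e\cdot(\nabla V*\rho-\nabla\Psi)(y)\big].
\]
On the other hand, the equations for $w$ and $u$ give
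\[
\dot e=-(\nabla V*\rho-\nabla\Psi)(y)-(e\cdot\nabla)u(y)+R .
\]
Multiply by $e$, take expectations, and add.
\end{proof}

\subsection{Estimates for the singular kernels}

Let $(y',\bar y')$ be an independent copy of $(y,\bar y)$, let $\delta'=|y'-\bar y'|$, and define the event
\[
\calN=\big\{|\bar y-\bar y'|\le4\max\{\delta,\delta'\}\big\}.
\]
The point of the next lemma is that only $\bar\rho$ has to be bounded.

\begin{lemma}\label{lem:dd}
Let $d\ge2$ and $\theta<d-2$. Let $k(x,z)$ be symmetric and vanish for $|x-z|\ge1$. Suppose that $k$, $\nabla_xk$ and $\nabla_z\nabla_xk$ are continuous off the diagonal, with
\[
|k(x,z)|+|x-z|^2|\nabla_z\nabla_xk(x,z)|\le A|x-z|^{-\theta}.
\]
Then
\[
\Big|\iint k\,d\nu\,d\nu-\E\big[k(y,y')\one_{\calN}\big]\Big|\le CA\,\E\delta^2,\qquad\mathbb P(\calN)\le C\,\E\delta^2,
\]
where $C$ depends only on $d$, $\theta$ and $\|\bar\rho\|_\infty$.
\end{lemma}

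\begin{proof}
First, $\mathbb P(\calN)\le2\E\min\{1,C\delta^d\}\le C\E\delta^2$, because $d\ge2$. Next, write
\[
\iint k\,d\nu\,d\nu=\E\big[k(y,y')-k(y,\bar y')-k(\bar y,y')+k(\bar y,\bar y')\big].
\]

$\bullet$ Far pairs. On $\calN^c$, the distance between any point of the segment $[\bar y,y]$ and any point of $[\bar y',y']$ lies between $\frac12|\bar y-\bar y'|$ and $\frac32|\bar y-\bar y'|$. Integrating the mixed derivative over the two segments bounds the double difference by
\[
CA\,\delta\delta'\,|\bar y-\bar y'|^{-\theta-2}\one_{\{|\bar y-\bar y'|\le2\}}.
\]
Use $2\delta\delta'\le\delta^2+\delta'^2$, and integrate the term containing $\delta^2$ in $\bar y'$ and the other one in $\bar y$. Since $\theta+2<d$, the expectation is at most $CA\,\E\delta^2$.

$\bullet$ Near pairs. Let $h(z)=|z|^{-\theta^+}\one_{\{|z|\le1\}}$, where $\theta^+=\max\{\theta,0\}$, and let $\tilde h(z)=h(5z/6)$. The function $h$ is radially nonincreasing, $h\le\tilde h$, and $|k(x,z)|\le Ah(x-z)$. Since $d-\theta^+\ge2$,
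\begin{equation}\label{eq:h}
\int_{|z|\le r}\tilde h(z)\,dz\le Cr^2\qquad\text{for all }r>0.
\end{equation}
By symmetry and \eqref{eq:h},
\begin{equation}\label{eq:near}
\E\big[\tilde h(\bar y-\bar y')\one_\calN\big]\le2\E\big[\tilde h(\bar y-\bar y')\one_{\{|\bar y-\bar y'|\le4\delta\}}\big]\le C\E\delta^2 .
\end{equation}
This controls $k(\bar y,\bar y')$.

For $k(y,\bar y')$ there are two cases. On $\{|y-\bar y'|\le5\delta\}$, integrate in $\bar y'$ and use \eqref{eq:h}. On the complement, $|\bar y-\bar y'|\le\frac65|y-\bar y'|$. Hence $h(y-\bar y')\le\tilde h(\bar y-\bar y')$, and \eqref{eq:near} applies. The term $k(\bar y,y')$ is symmetric to this one. Only $\E[k(y,y')\one_\calN]$ remains.
\end{proof}

We apply Lemma~\ref{lem:dd} to $U(x-z)$ and to $k_U$. The mixed derivative of $k_U$ is
\[
\partial_{z_j}\partial_{x_i}k_U=-\partial_iu(x)\cdot\partial_j\nabla U-\partial_ju(z)\cdot\partial_i\nabla U-(u(x)-u(z))\cdot\partial_i\partial_j\nabla U,
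\]
with $U$ evaluated at $x-z$. It involves only first derivatives of $u$, so we may take $A=C\|\nabla u\|_\infty$. Set
\[
Q=\E\big[U^+(y-y')\one_\calN\big]\ge0 .
\]
By \eqref{eq:U}, we have $|U-U^+|\le C$ and $|k_U(x,z)|\le C(1+U^+(x-z))$. Therefore
\begin{equation}\label{eq:Q}
|2\calF_U-Q|\le C\E\delta^2,\qquad\Big|\iint k_U\,d\nu\,d\nu\Big|\le C\big(Q+\E\delta^2\big).
\end{equation}
If $\theta<0$, then $U$ is bounded, and $Q\le C\mathbb P(\calN)\le C\E\delta^2$.

For the Riesz part we use the following result.

\begin{lemma}[{Rosenzweig--Serfaty \cite[Theorem 1.1]{RS}}]\label{lem:RS}
Let $\max\{d-2,0\}\le s<d$. Let $\bar\rho$ be a bounded, compactly supported probability density, and let $\rho$ be the empirical measure of $M$ distinct points, with $\lambda=(M\|\bar\rho\|_\infty)^{-1/d}<1$. For every Lipschitz field $u$,
\[
\Big|\iint k_{\g_s}\,d\nu\,d\nu\Big|\le C\|\nabla u\|_\infty\Big(\calF_s-\frac{\log\lambda}{2M}\one_{s=0}+C\|\bar\rho\|_\infty\lambda^{d-s}\Big),
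\]
where $C$ depends only on $d$ and $s$.
\end{lemma}

In particular the last bracket is nonnegative. Hence, for $M\ge M_0$ and a suitable $C_0$,
\begin{equation}\label{eq:Riesz}
P:=\calF_s+C_0\varepsilon_M\ge0,\qquad\Big|\iint k_{\g_s}\,d\nu\,d\nu\Big|\le CP .
\end{equation}
This also holds for regular followers, with $\varepsilon_\infty=0$. To see this, apply \eqref{eq:Riesz} to $M$ independent samples of $\rho$ and take expectations. The expected double integrals differ from those of $\rho$ by $O(1/M)$, and we let $M\to\infty$. If $\kappa=0$, we simply put $P=0$.

\subsection{Proof of Theorem \ref{thm:sing}: Convergence toward the fluid system}

For a constant $B$, define
\[
\calH=\E|Z_L-\bar Z_L|^2+B\,\E\delta^2+\frac12\E|e|^2+\calF_U+\kappa P .
\]
We have $|w-\bar w-e|\le\|\nabla u\|_\infty\delta$. By \eqref{eq:Q}, we can therefore fix $B$ so large that
\begin{equation}\label{eq:coer}
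C^{-1}\calH\le D^2+Q+\kappa P\le C\calH .
\end{equation}
Apply Lemma~\ref{lem:G} with $W_F^{\rm r}$ in place of $W_F$. For the leader sector, and for the follower positions, we get
\[
\ddt\big(\E|Z_L-\bar Z_L|^2+B\,\E\delta^2\big)\le CD^2 .
\]
For the follower velocities, write
\[
R=\big(G_F^{\rm r}[f](y,w)-G_F^{\rm r}[\bar f](\bar y,\bar w)\big)-\big(G_F^{\rm r}[\bar f](y,u(y))-G_F^{\rm r}[\bar f](\bar y,\bar w)\big).
\]
Lemma~\ref{lem:G} applies to each bracket and gives $\|R\|_2\le CD$. Lemma~\ref{lem:id}, \eqref{eq:Q} and \eqref{eq:Riesz} now yield
\[
\ddt\calH\le C(D^2+Q+\kappa P)\le C\calH .
\]
Thus $\calH(t)\le e^{Ct}\calH(0)$. By its definition, $\calH(0)\le C(\D_2^2(0)+|\calF(0)|+\kappa\varepsilon_M)$. By \eqref{eq:Q} and \eqref{eq:coer}, $\D_2^2+|\calF|\le C(\calH+\kappa\varepsilon_M)$. This proves \eqref{eq:main}.

If $\kappa=0$ and $\theta<0$, then \eqref{eq:Q} applied to an optimal coupling gives $|\calF|\le C\D_2^2$.

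Finally, suppose that there is a single target. The reference leaders then have a single velocity field, and Lemma~\ref{lem:id} holds for them with the regular part of $G_L$ in place of $G_F^{\rm r}$. Replace the first term of $\calH$ by the leader analogue of the other four, and repeat the argument.\qed

\section{Counterexamples outside the admissible range}\label{sec:counter}

\subsection{Lattice configurations}

Let $\varrho$ be a smooth even probability density on $\R$ which is positive exactly on $(-1,1)$, and let $\rho=\varrho^{\otimes d}$. Let $\calL_n$ consist of the $n^d$ points whose coordinates are quantiles of $\varrho$ of orders $(j-\frac12)/n$, $1\le j\le n$. This set is invariant under each coordinate reflection. Its points are at mutual distances at least $\ell=(n\|\varrho\|_\infty)^{-1}$. Its empirical measure tends to $\rho$ in $d_\infty$, since the quantile function is uniformly continuous. The same construction applies to translates and dilates of $\rho$, and to $\rho*\rho$.

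Let $0\le a<d$. Comparing each term with an integral over $B(q',\ell/2)$ gives
\begin{equation}\label{eq:sum}
n^{-d}\sum_{q'\in\calL_n,\ 0<|q-q'|\le r}|q-q'|^{-a}\le Cr^{d-a},\qquad q\in\calL_n,\ r>0 .
\end{equation}
Let $K$ be continuous away from $0$ and $O(|z|^{-a})$ near $0$. Cutting off $K$ near the origin and using \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:riemann}
n^{-d}\sum_{q'\ne q}K(q+h-q'-h_{q'})-K*\rho(q)\longrightarrow0,
\end{equation}
uniformly over $q\in\calL_n$ and all displacements with $|h|,|h_{q'}|\le\ell/8$.

We also use a simple family of stationary leaders. Let $W_L=-|z|^2/2$ and let all targets be $0$. Suppose that either $\alpha=0$ or the followers have center of mass $0$. If $\rho_L$ is even, then $G_L[f](x,0,0)=0$ for all $x$. Hence leaders at rest, with density $\rho$ or on $\calL_n$, stay at rest. This use of an unbounded $W_L$ is inessential, since only its values on a fixed ball affect the agents.

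\subsection{Proof of Theorem \ref{thm:counter}(i) and (ii): Stationary particle systems}

Put $a=1-b\in(0,d)$ and $K=\nabla W_{\sigma,b}$, that is, $K(z)=\sigma|z|^{-a-1}z$. This is a homeomorphism of $\R^d\setminus\{0\}$, and $|K^{-1}(z)|=|z|^{-1/a}$. The field $E=K*\rho$ is smooth and odd, and it is bounded together with its derivatives. The essential fact is that
\begin{equation}\label{eq:scale}
n^{-d/a}=o(\ell).
\end{equation}

\emph{(i)} At the unit vector $e_1$ we have
\[
e_1\cdot E(e_1)=\sigma\int|e_1-z|^{-a-1}(1-z_1)\rho(z)\,dz\ne0 .
\]
So there are a closed cube $S\subset(-1,1)^d$ and $c>0$ such that $|E|\ge2c$ near $S$. Let $\rho_S$ be a translated dilate of $\rho$ supported in $S$. As fluid data take leaders with density $\rho$ and followers with density $\frac12(\rho_S(y)+\rho_S(-y))$, all at rest. Let the followers move by
\[
\ddot Y=-E(Y)-(\phi*\rho)(Y)\dot Y,\qquad Y(0,y)=y,\quad\dot Y(0,y)=0 .
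\]
For small times $Y(t,\cdot)$ is an odd smooth diffeomorphism. The center of mass therefore stays at $0$, the leaders stay at rest, and we have a smooth solution of \eqref{eq:mama}. Since $\dot Y=-tE(y)+O(t^2)$, every fluid follower has speed at least $ct$ on a short interval $[0,T]$.

Place the discrete leaders on $\calL_n$. Take the lattice of $m^d$ points associated with $\rho_S$, and for each of these points choose a closest $q\in\calL_n$. The distance between the two tends to zero uniformly as $n\to\infty$. By \eqref{eq:riemann}, for large $n$ the continuous function
\[
B_q(h)=\frac1N\sum_{q'\ne q}K(q+h-q'),\qquad|h|\le\ell/8,
\]
satisfies $|B_q|\ge c$. The map $h\mapsto K^{-1}(-NB_q(h))$ is thus continuous and nonzero, with modulus at most $(cN)^{-1/a}$. By \eqref{eq:scale}, it sends the closed ball of radius $\ell/8$ into itself. Brouwer's theorem gives $h\ne0$ with
\[
\frac1NK(h)+B_q(h)=0 .
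\]
In other words, the total force of the leaders vanishes at $q+h$ and, by symmetry, at $-(q+h)$. Put one follower at rest at each of these two points. Coinciding followers cause no difficulty, because $W_F=0$.

The result is a stationary solution of \eqref{eq:mimi} with $\D_\infty(0)\to0$. All its velocities vanish, so $\D_1(t)\ge ct$.

\emph{(ii)} Put the followers at rest on $\calL_n$. Let $\gamma$ be a smooth even probability density supported in $\{1\le|\eta|\le2\}$. Choose $\eta_q\in\operatorname{supp}\gamma$ so that
\[
n^{-d}\sum_{q\in\calL_n}\delta_{(q,\eta_q)}\rightharpoonup\rho\otimes\gamma .
\]
Such choices exist, because independent samples from $\gamma$ converge in probability.

Let $N=2n^d$ and $h_q=K^{-1}(N\eta_q)$. By \eqref{eq:scale}, $|h_q|\le\ell/8$ for large $n$. For each $q$, place two leaders at rest at $q$ and $q+h_q$. Define their targets by
\[
(1-\alpha)\xi_i=x_i+\frac1N\sum_{k\ne i}K(x_i-x_k).
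\]
This makes the configuration stationary. The partner contributes $-\eta_q$ to the last term at $q$, and $+\eta_q$ at $q+h_q$. By \eqref{eq:riemann}, we have uniformly
\[
(1-\alpha)\xi_i-x_i-E(x_i)=\mp\eta_q+o(1).
\]
The empirical measure of $(x_i,\xi_i)$ is supported in a fixed compact set. It therefore converges in $d_2$ to the smooth density
\[
(1-\alpha)^d\rho(x)\,\gamma\big((1-\alpha)\xi-x-E(x)\big).
\]
In this state the acceleration prescribed by \eqref{eq:mama} is $(1-\alpha)\xi-x-E(x)$, which has modulus at least $1$ on the support. The state is thus not stationary.\qed

\subsection{Proof of Theorem \ref{thm:counter}(iii): Collapse of one pair}

Take $W_L=-|z|^2/2$, $\phi=0$, $W_C=-W_F*\rho$, and all targets $0$. The force $\nabla W_C$ is smooth, bounded and Lipschitz. Leaders of density $\rho$ and followers of density $\rho*\rho$, all at rest, form a stationary solution of \eqref{eq:mama}, because
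\[
\nabla W_F*(\rho*\rho)+\nabla W_C*\rho=0 .
\]

Let $n$ be even and $M=n^d+2$. Place the leaders on $\calL_n$, and $n^d$ followers on the lattice of $\rho*\rho$. Denote the separation of this lattice again by $\ell\simeq M^{-1/d}$; its points are at distance at least $\ell/2$ from the origin. Add two followers at $\pm re_1$, where $r$ is defined by $W_F(2r)=-M$. All agents start at rest.

If $b<0$, then $r\simeq M^{1/b}$, and if $b=0$, then $2r=e^{-M}$. In both cases
\begin{equation}\label{eq:r}
r=o(\ell),\qquad\frac{\ell\,r^{b-1}}M\to\infty,\qquad\tau:=\sqrt{Mr^{2-b}}=o(\ell).
\end{equation}
Clearly $\D_2(0)\to0$. The added pair contributes $O(1/M)$ to $\calF(0)$, so \eqref{eq:riemann} gives $\calF(0)\to0$.

By uniqueness, the solution remains invariant under coordinate reflections. Hence the leaders stay at rest, and the pair stays at $\pm z(t)e_1$. Consider the time during which $0<z\le2r$ and no lattice follower has moved by more than $\ell/8$. By \eqref{eq:sum} with $a=-b$, the total force on each lattice follower is $O(1/\ell)$. The same bound holds for the force on each member of the pair, apart from that of its partner. The lattice followers therefore need a time of order at least $\ell$ to move by $\ell/8$. By \eqref{eq:r}, for large $M$,
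\[
\ddot z\le-\frac1{2M}(2z)^{b-1}.
\]
Thus $z$ decreases and reaches $0$ at a time $t_M\le C\tau=o(\ell)$. Multiplying by $\dot z\le0$ and integrating gives
\[
\dot z^2\ge\frac1{2M}\big(W_F(2r)-W_F(2z)\big)\longrightarrow\infty\qquad\text{as }t\uparrow t_M .
\]
Since the reference velocities vanish, $\D_2^2(t)\ge2\dot z^2/M$, which is unbounded.\qed

\section{Singular coupling between transversal flows}\label{sec:trans}

\subsection{Proof of Theorem \ref{thm:trans}: Stability for $a<1$}

Couple the solutions optimally in $d_\infty$ at time $0$. Let $D$ be as in \eqref{eq:D} with $p=\infty$, and put $D^*(t)=\sup_{\tau\le t}D(\tau)$. The reference accelerations are bounded and there are finitely many particles, so $D^*$ is continuous. It is positive because the reference has spatial densities.

Fix $t$ with $\delta:=D^*(t)\le\delta_0$, where $\delta_0\le1$ is a small constant chosen below. Up to time $t$, all positions and velocities are bounded. By Lemma~\ref{lem:osc}, the terms of \eqref{eq:lag} that do not involve $W_C$ or $\phi$ contribute at most $C\int_0^tD^*$ to the error.

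For the remaining terms, fix a coupled follower and let the coupled leader vary. Write $X=y-x$ and $\bar X=\bar y-\bar x$. At each time $\tau\le t$,
\[
|X-\bar X|\le D^*(\tau)\le\delta,\qquad|\dot X-\dot{\bar X}|\le\delta .
\]

$\bullet$ Far leaders. If $|\bar X|>2\delta$, then for $K\in\{\nabla W_C,\phi\}$,
\[
|K(X)-K(\bar X)|\le CD^*(\tau)|\bar X|^{-a-1},\qquad|K(X)|\le C|\bar X|^{-a}.
\]
The density $\bar\rho_L$ is bounded and $a+1<d$. In view of \eqref{eq:align}, these leaders also contribute at most $C\int_0^tD^*$.

$\bullet$ Near leaders. Their contribution is at most a constant times
\[
J=\int_0^t\E_L\Big[\big(|X|^{-a}+|\bar X|^{-a}\big)\one_{\{|\bar X|\le2\delta\}}\Big]\,d\tau,
\]
where $\E_L$ is the expectation over the leader. Divide $[0,t]$ into at most $1+T/\delta$ intervals of length at most $\delta$. Let $I$ be one of them, with left endpoint $\tau_0$. A leader contributes on $I$ only if $|\bar X(\tau_0)|\le C\delta$, an event of probability at most $C\delta^d$.

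For such a leader and small $\delta_0$, condition \eqref{eq:trans} gives $|\dot{\bar X}(\tau_0)|\ge c_0/2$. Let $\omega$ be the direction of this vector. Since $\ddot{\bar X}$ is bounded, after reducing $\delta_0$ we have
\[
\omega\cdot\dot X\ge c_0/4,\qquad\omega\cdot\dot{\bar X}\ge c_0/4\qquad\text{on }I .
\]
Using $\omega\cdot X$ as integration variable,
\[
\int_I|X|^{-a}\,d\tau\le\int_I|\omega\cdot X|^{-a}\,d\tau\le\frac4{c_0}\int_{|r|\le C\delta}|r|^{-a}\,dr\le C\delta^{1-a}.
\]
The same bound holds for $\bar X$. Summing over the intervals gives $J\le C\delta^{d-a}$.

Altogether, as long as $D^*(t)\le\delta_0$,
\[
D^*(t)\le D(0)+C\int_0^tD^*+CD^*(t)^{d-a}.
\]
Since $d-a>1$, the last term is at most $\frac12D^*(t)$ for small $\delta_0$. Hence $D^*(t)\le2e^{2Ct}D(0)$. If $2e^{2CT}\varepsilon<\delta_0$, continuity shows that this bound holds on all of $[0,T]$.

\subsection{Proof of Theorem \ref{thm:trans}: Failure for $a\ge1$}

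Let $1\le a<d$, $\alpha=0$ and $W_F=0$, and take the stationary leaders of Section~\ref{sec:counter}. Choose either $W_C=W_{-1,1-a}$ and $\phi=0$, or $W_C=0$ and $\phi=|z|^{-a}$.

Give the fluid followers the density $\rho(\cdot+3e_1)$ and the velocity $\beta e_1$, and let $T=12/\beta$. The fields $\nabla W_C*\rho$ and $\phi*\rho$ are smooth, and bounded together with their derivatives. For large $\beta$, the flow is therefore $C^1$-close to a translation, and the first component of the velocity stays above $\beta/2$. This solution satisfies the hypotheses of the theorem, including \eqref{eq:trans}. At time $T$ its followers lie in $\{y_1\ge2\}$.

Discretize both populations by their lattices, with $n$ odd and the same initial velocities. Then $\D_\infty(0)\to0$, and there is a leader at the origin. The follower starting at $-3e_1$ stays on the first coordinate axis by symmetry. Write $\rho_L^N$ for the empirical measure of the leaders.

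In the first case, each follower conserves $\frac12|w|^2+W_C*\rho_L^N(y)$, and this potential is infinite at every leader. In the second case, each follower moves parallel to $e_1$ and conserves
\[
w_1+\int_{y_1(0)}^{y_1}\phi*\rho_L^N(r,y_2,\dots,y_d)\,dr,
\]
while $w_1$ remains positive. Since $a\ge1$, the integral diverges on approaching a leader.

In both cases no follower reaches a leader, so the particle solution exists on $[0,T]$. The follower on the axis stays in $\{y_1<0\}$. Hence $\D_\infty(T)\ge2$ for every odd $n$.\qed

\end{document}
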